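\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\def\bR{\mathbf{R}}\def\bC{\mathbf{C}}\def\bE{\mathbf{E}}\def\bV{\mathbf{V}}
\def\cA{\mathcal{A}}\def\cP{\mathcal{P}}\def\cV{\mathcal{V}}\def\cW{\mathcal{W}}
\def\cF{\mathcal{F}}\def\cB{\mathcal{B}}
\DeclareMathOperator{\Gap}{DualityGap}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\argmin}{argmin}

\title{On the optimal use of exact and sampled gradients\\ in polynomial saddle point problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A convex-concave polynomial saddle point problem can be accessed through exact gradients of the cost function, or through much cheaper evaluations at sparse points which yield unbiased estimates of these gradients. Ben-Tal and Nemirovski showed that $S$ cheap evaluations give accuracy of order $S^{-1/2}$, whereas $T$ exact gradients give $T^{-1}$. Variance reduction combines the two into $(TS)^{-1/2}$. We determine, up to logarithmic factors, the best accuracy attainable with $T$ exact and $S$ cheap evaluations, for all $T$ and $S$ and every fixed degree. When the sparse points come from a finite set, as they do for simplices and $\ell_1$-balls, this accuracy is $(T+1)^{-1}(T+S+1)^{-1/2}$. In particular, $\widetilde O(\epsilon^{-2/3})$ exact gradients suffice, a bound previously available for bilinear cost functions. Without the finiteness assumption the answer is $[(T+1)(T+S+1)]^{-1/2}$. Both lower bounds hold for arbitrary randomized adaptive methods.
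\end{abstract}

\section{Introduction}

The aim of this paper is to find out how much information is needed to solve a large-scale saddle point problem
$$
\min_{x\in X}\max_{y\in Y}\phi(x,y)
$$
with a convex-concave polynomial $\phi$ of fixed degree $d$. Two kinds of information are available. An \emph{exact call} returns $\nabla\phi$ at a point. A \emph{cheap call} evaluates the multi-affine form behind $\nabla\phi$ at a tuple of simple points, which we call atoms: vertices of a simplex, rank one matrices, and the like. For a matrix game, an exact call is a pair of matrix-vector products, and a cheap call reads one row and one column. We ask what accuracy can be reached with $T$ exact and $S$ cheap calls. In this introduction we suppress scale factors and logarithms.

Mirror Prox \cite{Nem} reaches accuracy $1/T$ with exact calls alone. For matrix games, accuracy $1/\sqrt S$ with cheap calls alone goes back to Grigoriadis and Khachiyan \cite{GK}. Ben-Tal and Nemirovski \cite[Theorem 4.1]{BTN} extended the rate $1/\sqrt S$ to all polynomials and general domains, and their theorem is our starting point. It has since been complemented in three directions. Variance reduction \cite{CJST,AM} mixes the two kinds of calls and gives $1/\sqrt{TS}$ for $S\geq T$. This rate is optimal for finite sums whose components are black boxes \cite{HXZ}. For bilinear games on Euclidean balls, where the sampling distribution does not depend on the iterate, Jin, Karmarkar, Sidford and Wang \cite{JKSW} reuse samples and obtain $1/(T\sqrt S)$ in terms of the Frobenius norm. Finally, for bilinear games on simplices and $S=0$, Karmarkar, O'Carroll and Sidford \cite{KOS} reach $T^{-3/2}$, with matching lower bounds for deterministic \cite{KS} and randomized \cite{WF} methods. As far as we know, nothing better than $1/T$ was known for $S=0$ and $d\geq3$, and the mixed regime on simplices was open even for $d=2$.

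We show that the optimal accuracy is
\begin{equation}\label{rates}
\frac{1}{(T+1)\sqrt{T+S+1}}\quad\text{for a finite set of atoms},\qquad
\frac{1}{\sqrt{(T+1)(T+S+1)}}\quad\text{in general}.
\end{equation}
The first rate is our main result. It reduces to the rate of \cite{BTN} at $T=0$, extends the rate of \cite{KOS} to every degree at $S=0$, and improves on variance reduction by the factor $\sqrt T$ in between. For example, with $\epsilon^{-1/2}$ exact calls one needs $\epsilon^{-1}$ cheap calls rather than $\epsilon^{-3/2}$. The second rate is the known rate of variance reduction, transferred to the setting of \cite{BTN}. What is new there is the lower bound, which shows that finiteness cannot be dropped from the first result.

Our method borrows three ideas. The outer loop is a variant of the prox multi-point method of \cite{KOS}. The inner loop is a linearly convergent variance reduced iteration in the spirit of \cite{PB,CJST}. Random rounding allows the same random seeds to be used at all outer steps, as in \cite{SZ,JKSW}. The new point is that the sampling distributions, although they change from step to step, all lie under one measure of polylogarithmic mass. Consequently the same seeds produce, for the most part, the same samples. The lower bounds condition a random matrix on the answers to the calls, as in \cite{BHSW,DEM,WF}, and rest on a resolvent martingale which can price the two kinds of calls separately.

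Section \ref{sec:sit} states the problem and recalls what we need from \cite{BTN}. Section \ref{sec:rand} describes the method. Section \ref{sec:compl} contains the upper and lower bounds, and Section \ref{sec:ill} discusses their consequences and limitations. The longer proofs are in the Appendix.

\section{Situation and Goals}\label{sec:sit}
\subsection{Problem statement}
Let $X\subset E_x$ and $Y\subset E_y$ be convex compact sets in Euclidean spaces such that $Z=X\times Y\subset E=E_x\times E_y$ is not a singleton. Let
$$
\phi(z)=\sum_{k=0}^dQ_k(z,\dots,z),\qquad d\geq2,
$$
where $Q_k$ are symmetric $k$-linear forms, and assume that $\phi$ is convex-concave on $Z$. The inaccuracy of $(x,y)\in Z$ is
$$
\Gap(x,y)=\max_{y'\in Y}\phi(x,y')-\min_{x'\in X}\phi(x',y).
$$
The field $F=[\phi'_x;-\phi'_y]$ is monotone on $Z$, and for $z_1,\dots,z_K\in Z$
\begin{equation}\label{gap}
\Gap\Big(\frac1K\sum_{t}z_t\Big)\leq\max_{u\in Z}\frac1K\sum_t\langle F(z_t),z_t-u\rangle .
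\end{equation}
We write $\|\cdot\|_Z$ for the norm on $E_Z=\mathrm{Lin}(Z-Z)$ with unit ball $Z^s=\frac12(Z-Z)$. An asterisk marks the conjugate seminorm on $E$. The \emph{scale factor} $\bV>0$ is a known upper bound on the variation of $\sum_{k\geq2}Q_k(z,\dots,z)$ over $\Conv(\{0\}\cup Z)$. Outside of the lower bounds, $C$ denotes positive quantities depending only on $d$.

\subsection{The two oracles}
As in \cite{BTN}, define $G[z^1,\dots,z^{d-1}]\in E$ by
$$
\big\langle G[z^1,\dots,z^{d-1}],[h_x;h_y]\big\rangle=\sum_{k=1}^dkQ_k([h_x;-h_y],z^1,\dots,z^{k-1}).
$$
This map is affine in each argument, and $G[z,\dots,z]=F(z)$. We are given a set $\cA$ of \emph{atoms} which satisfies Assumption B of \cite{BTN}: for some $\rho\geq0$,
$$
\cA\subset Z+2\rho Z^s,\quad\text{and every $z\in Z$ is the mean of a probability distribution $P_z$ on $\cA$.}
$$
An \emph{exact call} returns $F(z)$ at a chosen $z\in E$. A \emph{cheap call} returns $G[\xi]$ at a chosen $\xi\in\Xi:=\cA^{d-1}$. With $\pi_z=P_z\times\dots\times P_z$ we have $\bE_{\xi\sim\pi_z}G[\xi]=F(z)$, and this is the stochastic oracle of \cite{BTN}. A \emph{$(T,S)$-method} is a randomized adaptive procedure which makes at most $T$ exact and $S$ cheap calls and outputs a point of $Z$.

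A cheap call can be replaced by $C$ exact ones. Indeed, $G[a^1,\dots,a^{d-1}]$ is determined, by polarization, by the restriction of $F$ to the linear span of $a^1,\dots,a^{d-1}$. This restriction is a polynomial map of degree at most $d-1$ in at most $d-1$ variables, and can be interpolated.

\subsection{Background}
A \emph{setup} consists of a norm $\|\cdot\|$ on $E_Z$ and a distance-generating function (d.-g.f.) $\omega$, continuous and convex on $Z$. We require that at every point $z$ which minimizes the sum of $\omega$ and a linear function over $Z$, the function $\omega$ is differentiable and
$$
V_z(u):=\omega(u)-\omega(z)-\langle\omega'(z),u-z\rangle\geq\tfrac12\|u-z\|^2\qquad\forall u\in Z.
$$
All iterates below are points of this kind. We put $z_0=\argmin_Z\omega$ and $\Omega^2=2(\max_Z\omega-\min_Z\omega)$. When $\|\cdot\|=\|\cdot\|_Z$ we have $\Omega\geq1$.

We use two published results. First, by \cite[Lemma 4.1 and item $1^0$ in the proof of Lemma 4.2]{BTN}, for all $z,z'\in Z$ and $\xi\in\Xi$,
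\begin{equation}\label{btn}
\|F(z)-F(z')\|_{Z,*}\leq C\bV\|z-z'\|_Z,\qquad\|G[\xi]-F(z)\|_{Z,*}\leq C(1+\rho)^{d-1}\bV.
\end{equation}
Second, let $F$ be $\mathcal L$-Lipschitz and be represented by an unbiased oracle with mean squared error at most $\sigma^2$, both with respect to the norm of the setup. Then Stochastic Mirror Prox, after $2t$ oracle calls, ensures
\begin{equation}\label{smp}
\bE\,\Gap\leq\max\big[2\Omega^2\mathcal L/t,\ 6\Omega\sigma/\sqrt t\big];
\end{equation}
see \cite{JNT} and \cite[Theorem 2.1]{BTN}. Theorem 4.1 of \cite{BTN} combines \eqref{btn} and \eqref{smp}, allowing also for minibatches. With $S$ cheap calls it gives the expected gap $C[\Omega^2/S+\Omega(1+\rho)^{d-1}/\sqrt S]\bV$.

\section{Randomization}\label{sec:rand}
\subsection{Normalization}\label{sec:norm}
In the \emph{general case} we take $\|\cdot\|=\|\cdot\|_Z$, any d.-g.f. for this norm, and
$$
D=\Omega^2,\qquad M=C(1+\rho)^{d-1}\bV .
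$$

In the \emph{finite case}, where $\cA$ has at most $n$ elements, we choose the setup and the distributions $P_z$ together. The polytope $\cP=\Conv\cA$ contains $Z$ and has the same affine hull. Let $\|\cdot\|$ be the norm with unit ball $\frac12(\cP-\cP)$, so that $\|h\|\leq\|h\|_Z\leq(1+2\rho)\|h\|$. Let $P_z$ be the distribution of maximal entropy on $\cA$ with mean $z$, and let $\omega(z)=\sum_aP_z(a)\ln P_z(a)$. By the standard properties of finite exponential families, $\omega$ is differentiable on the relative interior of $\cP$, its gradient blows up at the relative boundary, and $P_z(a)\propto\exp\langle\omega'(z),a\rangle$ at interior points. Hence all iterates are interior points of $\cP$, and
$$
V_z(u)=\KL(P_u\|P_z)\geq\tfrac12\|P_u-P_z\|_1^2\geq\tfrac12\|u-z\|^2 .
$$
Thus we have a setup. We take
$$
D=2\ln n,\qquad M=C(1+\rho)^d\bV .
$$
Put $\psi(z)=\sqrt{\pi_z}\in\bR^\Xi$. The squared Hellinger distance does not exceed the Kullback--Leibler divergence, and the latter is additive over products, so that
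\begin{equation}\label{hell}
\|\psi(u)-\psi(z)\|_2^2\leq(d-1)V_z(u).
\end{equation}

In both cases we divide $\phi$ by $M$. By \eqref{btn}, for all $z,z',u\in Z$ and $\xi\in\Xi$ we then have
\begin{equation}\label{normal}
\|z-z'\|\leq2,\quad V_{z_0}(u)\leq D,\quad\|F(z)-F(z')\|_*\leq\|z-z'\|,\quad\|G[\xi]-F(z)\|_*\leq1 .
\end{equation}

\subsection{The outer loop}
The parameters are integers $K\geq1$, $L\geq0$ and a real $\alpha\in(0,1]$. Set $z_t=z_0$ for $t\leq0$. At step $t=1,\dots,K$ we form a regularizer with dyadically lagged centers, together with its prox-mapping:
$$
\Phi_t(z)=\alpha\sum_{\ell=0}^L2^{-\ell}V_{z_{t-2^\ell}}(z),\qquad J_t(g)=\argmin_{z\in Z}\big[\langle g,z\rangle+\Phi_t(z)\big].
$$
Up to an affine function, $\Phi_t=\mu\omega$ with $\mu=\alpha\sum_\ell2^{-\ell}\geq\alpha$. Therefore $\|J_t(g)-J_t(g')\|\leq\|g-g'\|_*/\alpha$. Let $z_t^*$ be the fixed point of $z\mapsto J_t(F(z))$. It exists by Brouwer's theorem and is unique by monotonicity. We compute an approximation $g_t$ of $F(z_t^*)$ and set
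$$
z_t=J_t(g_t).
$$
The output is the average of $z_1,\dots,z_K$. Put
$$
B=(L+1)D+1,\qquad\tau=\alpha^2/(6K).
$$

\begin{lemma}\label{outer}
Let $K'\leq K$, and assume that $\|g_t-F(z_t^*)\|_*\leq\tau$ for all $t\leq K'$. Then, with sums over $1\leq t\leq K'$,
$$
(a)\ \max_{u\in Z}\sum_t\langle F(z_t),z_t-u\rangle\leq\alpha B,\qquad
(b)\ \sum_{\ell=0}^L2^{-\ell}\sum_tV_{z_{t-2^\ell}}(z_t)\leq B,\qquad
(c)\ \sum_tV_{z_{t-1}}(z_t^*)\leq B.
$$
\end{lemma}
The proof is in Section \ref{A1}. Part $(a)$ bounds the gap. Parts $(b)$ and $(c)$ will bound the number of distinct samples.

\subsection{The inner loop}
To approximate $z_t^*$, we start from $w=z_{t-1}$ and carry out $R$ \emph{stages}. In a stage we compute $F(w)$ by an exact call, set $u_0=w$, iterate
\begin{equation}\label{innerstep}
u_{s+1}=\argmin_{z\in Z}\big[\eta\langle F(w)+\delta_s,z\rangle+\eta\Phi_t(z)+V_{u_s}(z)\big],\qquad s=0,\dots,N-1,
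\end{equation}
and replace $w$ by $u_N$. Here $\eta=\alpha/(136d^2)$ and $N=\lceil2/(\eta\alpha)\rceil\leq C/\alpha^2$. The random vector $\delta_s$ must satisfy, conditionally on the earlier steps of this inner loop,
\begin{equation}\label{est}
\bE\,\delta_s=F(u_s)-F(w),\qquad\bE\|\delta_s\|_*^2\leq16d^2\,[V_{u_s}(z)+V_w(z)]\quad\forall z\in Z.
\end{equation}
After the last stage, one more exact call gives $\widehat g_t=F(w)$.

\begin{lemma}\label{inner}
Let $z_{t-1}$ and $\Phi_t$ be fixed, and let \eqref{est} hold. Then every point $u$ generated by the inner loop satisfies $\bE V_u(z_t^*)\leq V_{z_{t-1}}(z_t^*)$, and
$$
\bE\|\widehat g_t-F(z_t^*)\|_*\leq\big[2^{1-R}V_{z_{t-1}}(z_t^*)\big]^{1/2}.
$$
\end{lemma}
The proof is in Section \ref{A2}. It remains to construct $\delta_s$ and $g_t$. We write $u$ for $u_s$.

\paragraph{General case: fresh samples.}
By the definition of $\|\cdot\|_Z$, we have $u-w=\frac\lambda2(z'-z'')$ with $\lambda=\|u-w\|$ and some $z',z''\in Z$. For each $k=1,\dots,d-1$, draw independently $a^i\sim P_u$ for $i<k$, $a^i\sim P_w$ for $i>k$, $a'\sim P_{z'}$ and $a''\sim P_{z''}$. Let $\delta_s$ be the sum over $k$ of
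$$
\tfrac\lambda2\big(G[a^1,\dots,a^{k-1},a',a^{k+1},\dots,a^{d-1}]-G[a^1,\dots,a^{k-1},a'',a^{k+1},\dots,a^{d-1}]\big).
$$
Since $G$ is multi-affine, the expectations telescope to $F(u)-F(w)$. By \eqref{normal}, $\|\delta_s\|_*\leq(d-1)\lambda$, while $\lambda^2\leq4[V_u(z)+V_w(z)]$. Thus \eqref{est} holds, at the price of $2(d-1)$ cheap calls. We take $g_t=\widehat g_t$.

\paragraph{Finite case: shared samples.}
Call a pair (stage number, step number $s$) a \emph{slot}. To each of the $RN$ slots we attach an independent Poisson process on $\Xi\times\bR_+$, whose intensity is the product of the counting and the Lebesgue measures. \emph{The same processes are used at all outer steps.} In a given slot, put
$$
\Delta=\pi_u-\pi_w,\qquad q=\max[\pi_u,\pi_w],
$$
and let $N_\xi$ be the number of points $(\xi,h)$ of the process with $h\leq q(\xi)$. We say that these points are \emph{used}, and set
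$$
\delta_s=\sum_{\xi\in\Xi}N_\xi\,\frac{\Delta(\xi)}{q(\xi)}\,\big(G[\xi]-F(w)\big).
$$
The answers to cheap calls are stored, so that a point costs a call only when it is used for the first time.

If the process is independent of $(u,w)$, the $N_\xi$ are conditionally independent Poisson variables with means $q(\xi)$. Since $\sum_\xi\Delta(\xi)=0$, we get $\bE\,\delta_s=F(u)-F(w)$. Further, $|\Delta|=|\psi(u)-\psi(w)|\,(\psi(u)+\psi(w))$, whence by \eqref{normal} and \eqref{hell}
$$
\bE\|\delta_s\|_*^2\leq\|\Delta\|_1^2+\sum_\xi\frac{\Delta^2(\xi)}{q(\xi)}\leq8\|\psi(u)-\psi(w)\|_2^2\leq16(d-1)[V_u(z)+V_w(z)].
$$
So \eqref{est} holds, provided that the outer iterates do not depend on the processes.

We secure this by rounding. Let $\{h_i\}$ be an Auerbach basis of $(E_Z,\|\cdot\|)$. It has fewer than $n$ elements, and
$$
\max_i|\langle g,h_i\rangle|\leq\|g\|_*\leq\sum_i|\langle g,h_i\rangle|.
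$$
Draw independent shifts $\sigma_{t,i}$, uniform on $[0,\tau/n)$. Let $[g]_t$ be the linear form on $E_Z$ obtained by rounding each $\langle g,h_i\rangle$ down to the grid $\sigma_{t,i}+\frac\tau n\mathbf Z$. For $g,g'$ independent of $\sigma_t=(\sigma_{t,i})_i$,
\begin{equation}\label{round}
\|[g]_t-g\|_*\leq\tau,\qquad\Prob\{[g]_t\neq[g']_t\}\leq n^2\tau^{-1}\,\bE\|g-g'\|_*.
\end{equation}
We take $g_t=[\widehat g_t]_t$.

\section{Complexity Analysis}\label{sec:compl}
\subsection{Upper bounds}
In the finite case we compare the method with its \emph{ideal run}. This run executes the same inner loops with the same processes and shifts, but discards $\widehat g_t$ and takes $g_t=[F(z_t^*)]_t$. Its outer iterates depend on the shifts only, so Lemma \ref{inner} applies to each of its inner loops, conditionally on the shifts. By \eqref{round}, the ideal run always satisfies the hypothesis of Lemma \ref{outer}. The key fact is that $K$ inner loops need hardly more samples than one.

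\begin{lemma}\label{count}
If $2^L\geq K$, the expected number of distinct points used in the ideal run is at most $C\,RN(L+1)B$.
\end{lemma}
The proof is in Section \ref{A3}. We can now state the main result.

\begin{theorem}\label{main}
Let $\nu\in(0,1]$, and let $T,S\geq0$ be integers. For a suitable $C$ depending only on $d$, the following holds.

{\rm(i)} If $\cA$ has at most $n$ elements and
$$
(T+1)\sqrt{T+S+1}\geq C\nu^{-1}\ln^5(2n/\nu),
$$
then there is a $(T,S)$-method which ensures $\Gap\leq\nu(1+\rho)^d\bV$ with probability at least $2/3$.

{\rm(ii)} If $\cA$ is arbitrary, $\Omega$ corresponds to a d.-g.f. for $\|\cdot\|_Z$, and
$$
\sqrt{(T+1)(T+S+1)}\geq C\nu^{-1}\Omega^2\ln(2\Omega^2/\nu),
$$
then there is a $(T,S)$-method which ensures $\Gap\leq\nu(1+\rho)^{d-1}\bV$ with probability at least $2/3$.
\end{theorem}

\noindent{\bf Proof.} After adjusting $C$, it suffices to reach the gap $\nu$ in the normalized problem of Section \ref{sec:norm}. Let $\Lambda=\ln(2n/\nu)$ in case (i) and $\Lambda=\ln(2\Omega^2/\nu)$ in case (ii). For an integer $K$ with $1\leq K\leq D/\nu$, take $L=\lceil\log_2K\rceil$ in case (i), $L=0$ in case (ii), and $\alpha=K\nu/B\leq1$. Then
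$$
N\leq CB^2/(K\nu)^2,\qquad K/\tau=6B^2/\nu^2 .
$$
If the hypothesis of Lemma \ref{outer} holds with $K'=K$, the gap is at most $\alpha B/K=\nu$ by \eqref{gap}. We take $R=\lceil C'\Lambda\rceil$ with a large enough $C'=C'(d)$. The method makes $K(R+1)$ exact calls.

{\bf1$^0$.} In case (i) we have $L+1\leq C\Lambda$ and $B\leq C\Lambda^2$. In the ideal run, $\widehat g_t$ and $z_t^*$ are independent of $\sigma_t$. By \eqref{round} and Lemmas \ref{inner} and \ref{outer}$(c)$, the probability that $[\widehat g_t]_t\neq[F(z_t^*)]_t$ for some $t$ is at most
$$
Kn^2\tau^{-1}(2^{1-R}B)^{1/2}\leq1/6 .
$$
Outside of this event, induction on $t$ shows that the actual run coincides with the ideal one. By Lemma \ref{count} and Markov's inequality, with probability at least $5/6$ the ideal run uses at most
\begin{equation}\label{S1}
C\,RN(L+1)B\leq C\Lambda^8(K\nu)^{-2}
\end{equation}
points. We abort the method if it is about to exceed this number. It then succeeds with probability at least $2/3$.

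{\bf2$^0$.} In case (ii), suppose that the hypothesis of Lemma \ref{outer} holds before step $t$. Applying part $(c)$ with $K'=t$ and with $g_t$ replaced by $F(z_t^*)$, we get $V_{z_{t-1}}(z_t^*)\leq B$. By Lemma \ref{inner}, the hypothesis fails at step $t$ with conditional probability at most $\tau^{-1}(2^{1-R}B)^{1/2}\leq1/(3K)$. So the method succeeds with probability at least $2/3$. The number of its cheap calls is
\begin{equation}\label{S2}
2(d-1)KRN\leq C\Lambda\Omega^4/(K\nu^2).
\end{equation}

{\bf3$^0$.} It remains to fit the budgets. Under either hypothesis $T+S$ is large. Spending half of the exact calls on simulating cheap ones, we have at our disposal $T'=\lfloor T/2\rfloor$ exact and at least $(T+S)/C$ cheap calls. Let $K=\lfloor T'/(R+1)\rfloor$.

If $1\leq K\leq D/\nu$, then $K\geq(T+1)/(C\Lambda)$, and the hypothesis of the theorem guarantees that the cheap calls cover \eqref{S1}, respectively \eqref{S2}. If $K>D/\nu$, then $T'\geq(R+1)D/\nu$, and \eqref{smp} with exact calls gives the result. If $K=0$, then $T\leq C\Lambda$, and the hypothesis leaves us at least $CD/\nu^2$ cheap calls with as large a $C$ as we wish. Then \eqref{smp} and Markov's inequality give the result. \qed

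\subsection{Lower bounds}
Both parts of Theorem \ref{main} are tight up to logarithmic factors. The hard problems have degree $2$, so they belong to the problem class for every $d\geq2$.

\begin{theorem}\label{lower}
There is an absolute constant $c>0$ such that for all integers $T,S\geq0$, in each of the two situations below, and for every $(T,S)$-method, there is a bi-affine $\phi$ with $\bV=1$ on which the output of the method has $\Gap\geq\epsilon_*$ with probability at least $0.9$.

{\rm(i)} $X=Y$ is the unit $\ell_1$-ball of a suitable dimension $O((T+S+1)\ln(T+S+2))$, the atoms are the vertices of $Z$, and
$$
\epsilon_*=\frac{c}{(T+1)\sqrt{T+S+1}\,\ln(T+S+2)} .
$$

{\rm(ii)} $X=Y$ is the unit ball of the norm $\sum_{i=1}^m\|x^i\|_2$, with $m=O(1+S/(T+1))$ blocks of a suitable dimension. The atoms are the points $(x,y)\in Z$ in which each of $x,y$ has at most one nonzero block, and
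$$
\epsilon_*=\frac{c}{\sqrt{(T+1)(T+S+1)}} .
$$
\end{theorem}
The proof is in Section \ref{A4}. In both situations $\rho=0$. The ball in (ii) is the nuclear norm ball of block-diagonal matrices with one-column blocks, and its atoms are of rank one. This is the geometry of \cite[Section 5.1]{BTN}, where it is shown that one can take $\Omega^2=O(\ln m)$.

\section{Illustrations}\label{sec:ill}
\subsection{Polynomial games on simplices}
Let $X,Y$ be standard simplices in $\bR^m$, and let the atoms be the $n=m^2$ vertices of $Z$. A cheap call reads $O(m)$ coefficients of $\phi$, as in Example 1 of \cite{BTN}. Put $\epsilon=\nu\bV$, and let tildes hide powers of $\ln(m/\nu)$.

With $S=0$, Theorem \ref{main} gives an $\epsilon$-solution after $O(\nu^{-2/3}\ln^{10/3}(2m/\nu))$ gradient evaluations, for every fixed degree. Now suppose that an exact call costs as much as $\chi\geq1$ cheap ones. Minimizing $\chi T+S$, we find from Theorems \ref{main} and \ref{lower} that the optimal total cost of the calls, in high dimension, is
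$$
\widetilde\Theta\big(\min[\nu^{-2},(\chi/\nu)^{2/3}]\big).
$$
The earlier bounds give $\widetilde O(\min[\nu^{-2},\chi^{1/2}/\nu])$, which is larger by the factor $(\chi\nu^2)^{-1/6}$ whenever $\chi\nu^2<1$.

The lower bound does apply to simplices. The substitution $x=x^+-x^-$, $y=y^+-y^-$ turns the problems of Theorem \ref{lower}(i) into matrix games with bounded entries. For $S=0$ this gives $T\geq c\,\nu^{-2/3}\ln^{-2/3}(1/\nu)$ for small $\nu$, which sharpens the logarithmic factor in \cite{WF}.

The method is easy to implement here. We have $P_z=x\otimes y$, the d.-g.f. is the sum of two entropies, and the vectors $(e_i-e_1)/2$, taken in each of the two factors, form an Auerbach basis. The Poisson processes are generated on demand. In a slot, we sample a fresh process under the graph of the current $q$, which has at most two points on average. We delete those of its points which lie under an earlier $q$ of the same slot, and add the stored points which lie under the current one. With $S$ as in \eqref{S1}, the expected work outside of the oracles is $O(KS(m+K))$ operations. For $K\leq m$ this is $\widetilde O(m/(K\nu^2))$.

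\subsection{Limitations}
Our optimality statements count oracle calls. Stored samples are processed anew at each outer step, so the arithmetic saving over variance reduction comes from extracting fewer coefficients. It matters when coefficients are expensive to compute or to fetch. For a dense array of coefficients with unit access cost, we do not improve the running time of variance reduction.

The lower bounds need a dimension which exceeds $T+S$. For $d=2$ in the finite case this restriction is natural, since $O(m)$ calls reveal the whole problem. For $d\geq3$ and larger budgets, we do not know the exact dependence on the dimension. The powers of the logarithms in Theorems \ref{main} and \ref{lower} do not match. Finally, our method is randomized even when $S=0$, whereas the method of \cite{KOS} for $d=2$ is deterministic.

\appendix
\section{Proofs}
\subsection{Proof of Lemma \ref{outer}}\label{A1}
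We have $\|z_t-z_t^*\|\leq\tau/\alpha$, and so $\|F(z_t)-g_t\|_*\leq2\tau/\alpha$. The optimality condition for $z_t$ reads
$$
\langle g_t,z_t-u\rangle\leq\langle\Phi_t'(z_t),u-z_t\rangle=\Phi_t(u)-\Phi_t(z_t)-\mu V_{z_t}(u).
$$
Consequently,
$$
\langle F(z_t),z_t-u\rangle+\Phi_t(z_t)\leq\alpha\sum_{\ell=0}^L2^{-\ell}\big[V_{z_{t-2^\ell}}(u)-V_{z_t}(u)\big]+4\tau/\alpha .
$$
The sum over $t$ of the $\ell$-th bracket telescopes and is at most $2^\ell V_{z_0}(u)\leq2^\ell D$. Hence
\begin{equation}\label{sum}
\sum_t\big[\langle F(z_t),z_t-u\rangle+\Phi_t(z_t)\big]\leq\alpha(L+1)D+\tfrac23\alpha\qquad\forall u\in Z.
\end{equation}
Since $\Phi_t\geq0$, this proves $(a)$. Let $z_*$ be a saddle point, so that $\langle F(z),z-z_*\rangle\geq\langle F(z_*),z-z_*\rangle\geq0$ on $Z$. Taking $u=z_*$ in \eqref{sum} gives $(b)$.

Next, $z_t^*$ minimizes $\langle F(z_t^*),\cdot\rangle+\Phi_t$ over $Z$, and $\|F(z_t^*)-F(z_*)\|_*\leq2$. Therefore
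\begin{align*}
\Phi_t(z_t^*)-\Phi_t(z_t)&\leq\langle F(z_t^*),z_t-z_t^*\rangle\leq\langle F(z_*),z_t-z_t^*\rangle+2\tau/\alpha\\
&\leq\langle F(z_*),z_t-z_*\rangle+2\tau/\alpha\leq\langle F(z_t),z_t-z_*\rangle+2\tau/\alpha .
\end{align*}
Together with \eqref{sum}, this gives $\sum_t\Phi_t(z_t^*)\leq\alpha B$. Since $\Phi_t\geq\alpha V_{z_{t-1}}$, part $(c)$ follows. \qed

\subsection{Proof of Lemma \ref{inner}}\label{A2}
Consider one stage, conditionally on its starting point $w$. Write $z=z_t^*$, $v_s=V_{u_s}(z)$ and $e_s=F(w)+\delta_s-F(z)$. The optimality conditions for $u_{s+1}$ and for $z$ are
\begin{gather*}
\eta\langle F(w)+\delta_s+\Phi_t'(u_{s+1}),u_{s+1}-z\rangle\leq v_s-v_{s+1}-V_{u_s}(u_{s+1}),\\
\langle F(z)+\Phi_t'(z),u_{s+1}-z\rangle\geq0 .
\end{gather*}
We subtract $\eta$ times the second from the first, and use
$$
\langle\Phi_t'(u_{s+1})-\Phi_t'(z),u_{s+1}-z\rangle\geq\alpha v_{s+1},\qquad
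\eta\langle e_s,u_s-u_{s+1}\rangle-V_{u_s}(u_{s+1})\leq\tfrac12\eta^2\|e_s\|_*^2 .
$$
With $\theta=\eta\alpha$, the result is
$$
(1+\theta)v_{s+1}\leq v_s-\eta\langle e_s,u_s-z\rangle+\tfrac12\eta^2\|e_s\|_*^2 .
$$
The conditional mean of $e_s$ is $F(u_s)-F(z)$, so by monotonicity the middle term contributes a nonpositive amount in expectation. By \eqref{est} and $\|F(w)-F(z)\|_*^2\leq2v_0$, the conditional mean of $\|e_s\|_*^2$ is at most $34d^2(v_s+v_0)$. Since $17d^2\eta^2=\theta/8$, we obtain
$$
(1+\theta)\bE v_{s+1}\leq(1+\theta/8)\bE v_s+\theta v_0/8 .
$$
This recurrence has the fixed point $v_0/7$, and $(1+\theta/8)/(1+\theta)\leq1-\theta/2$. Thus
$$
\bE v_s\leq\tfrac17v_0+\tfrac67(1-\theta/2)^sv_0 .
$$
It follows that $\bE v_s\leq v_0$ for all $s$, and $\bE v_N\leq v_0/2$. Iterating over the stages and using $\|F(w)-F(z)\|_*^2\leq2V_w(z)$ completes the proof. \qed

\subsection{Proof of Lemma \ref{count}}\label{A3}
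We condition on the shifts, which fixes all $z_t$ and $z_t^*$.

\paragraph{1$^0$.} We first show that the measures $\pi_{z_t}$ have a common majorant of small mass:
\begin{equation}\label{env}
\sum_{\xi\in\Xi}\max_{0\leq t\leq K}\pi_{z_t}(\xi)\leq2+2(d-1)(L+1)B .
\end{equation}
Fix $\xi$, and let $f(t)=\sqrt{\pi_{z_t}(\xi)}$, so that $f(t)=f(0)$ for $t\leq0$. Let $f_\ell(t)$ be the average of $f(t),f(t-1),\dots,f(t-2^\ell+1)$. Then
$$
f_0=f,\qquad f_\ell(t)-f_{\ell+1}(t)=\tfrac12[f_\ell(t)-f_\ell(t-2^\ell)] .
$$
For $t\leq K\leq2^L$ we also have $f_L(t-2^L)=f(0)$. Hence, by the Cauchy inequality,
$$
|f(t)-f(0)|\leq\sum_{\ell=0}^L|f_\ell(t)-f_\ell(t-2^\ell)|\leq\sum_{\ell=0}^L\Big[2^{-\ell}\sum_{s=1}^K|f(s)-f(s-2^\ell)|^2\Big]^{1/2}.
$$
The right hand side does not depend on $t$, so
$$
\max_tf^2(t)\leq2f^2(0)+2(L+1)\sum_{\ell=0}^L2^{-\ell}\sum_{s=1}^K|f(s)-f(s-2^\ell)|^2 .
$$
Summing over $\xi$ and invoking \eqref{hell} and Lemma \ref{outer}$(b)$, we get \eqref{env}.

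\paragraph{2$^0$.} Fix a slot. Let $u^t,w^t$ be the values of $u,w$ in this slot at outer step $t$, and let $q_t=\max[\pi_{u^t},\pi_{w^t}]$. All of $q_1,\dots,q_K$ are functions of the processes attached to \emph{earlier} slots. The expected number of points ever used in our slot is therefore $\bE\sum_\xi\max_tq_t(\xi)$. Entrywise,
$$
\max_tq_t\leq3\max_t\pi_{z_{t-1}}+3\sum_t|\psi(u^t)-\psi(z_{t-1})|^2+3\sum_t|\psi(w^t)-\psi(z_{t-1})|^2 .
$$
By \eqref{hell} and Lemma \ref{inner},
$$
\bE\|\psi(u^t)-\psi(z_{t-1})\|_2^2\leq2(d-1)\big[\bE V_{u^t}(z_t^*)+V_{z_{t-1}}(z_t^*)\big]\leq4(d-1)V_{z_{t-1}}(z_t^*),
$$
and the same holds for $w^t$. By Lemma \ref{outer}$(c)$ and \eqref{env}, we conclude that $\bE\sum_\xi\max_tq_t(\xi)\leq C(L+1)B$. It remains to sum over the $RN$ slots. \qed

\subsection{Proof of Theorem \ref{lower}}\label{A4}
The notation of this proof is independent of Section \ref{sec:rand}, and $c,C,C_i$ are positive absolute constants. We use two facts about a Haar distributed unitary $N\times N$ matrix $U$.
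\begin{itemize}
\item[(H1)] If a real function $f$ is $\ell$-Lipschitz with respect to the Frobenius norm, then
$$\Prob\{|f(U)-\bE f(U)|>s\}\leq2\exp\{-cNs^2/\ell^2\};$$
see \cite{MM}.
\item[(H2)] $\bE|\Tr U^i|^2=\min[i,N]$ for $i\geq1$; see \cite{DE}.
\end{itemize}
The unit sphere of an $r$-dimensional complex space has a $\frac14$-net with at most $9^{2r}$ points. So (H1) has the following consequence.
\begin{itemize}
\item[(H3)] Suppose that $\re\langle v,M(U)v'\rangle$ is a 2-Lipschitz function of $U$ with zero mean for all unit $v,v'$. Then the compression of $M(U)$ to two fixed subspaces of dimension at most $r$ has norm at most $C\sqrt{(r+s)/N}$ with probability at least $1-e^{-s}$.
\end{itemize}

\paragraph{1$^0$. The instance.} Put
$$
J=2T+3,\qquad k=\Big\lceil\frac{S+1}{T+1}\Big\rceil,\qquad\kappa=C_1J\geq2,\qquad\theta=\sqrt{1-1/\kappa}.
$$
We work in $\bC^N=(\bC^p)^m$, $N=mp$, regarded also as a real Euclidean space. In case (i), $p=1$ and $m=\lceil C_2\kappa k\ln(\kappa k)\rceil$. In case (ii), $m=\lceil C_2\rceil k$ and $p\geq\ln N$ is large. Let
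$$
\delta=C_0\sqrt{(k(p+\ln m)+\ln N)/N}.
$$
The constants are chosen in the order $C_0,C_1,C_2$. For large $C_2$, and in case (ii) for large $p$, we have
\begin{equation}\label{par}
\begin{gathered}
\delta\leq1/20,\qquad N\geq3200\kappa,\qquad N\geq4(k+1)J,\\
\kappa\delta^2\leq1\ \text{ in case (i)},\qquad N\geq\kappa^4(k+1)J\ \text{ in case (ii)}.
\end{gathered}
\end{equation}
Let $\cB=\{x:\sum_i\|x^i\|_2\leq1\}$. In case (i), $X=Y$ is the $\ell_1$-ball of $\bR^{2m}$. In case (ii), $X=Y=\cB$. In both cases $2^{-1/2}\cB\subset X\subset\cB$.

Let $b$ be a fixed unit vector, let $U$ be Haar distributed, and let $H$ be the Kronecker product of the unitary $m\times m$ Fourier matrix and $I_p$. Set
$$
\phi(x,y)=\gamma\re\big\langle y,H[(I-\theta U)x-\lambda b]\big\rangle,\qquad\lambda=\frac1{2\sqrt{m\kappa}},\qquad\gamma=c\sqrt{\frac N{p+\ln m}}.
$$
The $p\times p$ blocks of $H$ have norm $m^{-1/2}$. By (H3), with probability at least $0.99$ all blocks of $HU$ have norm at most $C\sqrt{(p+\ln m)/N}$. For small $c$, on this event the bilinear part of $\phi$ is bounded by $1/2$ on $Z$, so that $\bV=1$ is a valid scale factor.

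\paragraph{2$^0$. What the method knows.} By averaging over the seed, it suffices to consider a deterministic method and a random $U$. A call at $(x,y)$ is answered by revealing $Ux$ and $U^*H^*y$. In a cheap call, each of $x,y$ is supported on one block. We append an exact call at the output $(\widehat x,\widehat y)$. Inserting idle calls, we can split the run into $J$ \emph{rounds}, each consisting of one exact call followed by at most $k$ cheap calls.

Let $\cF_j$ be the history after $j$ rounds. Let $\cV_j$ be the complex span of all the vectors $x$ and $U^*H^*y$ met so far, and let $\cW_j=U\cV_j$. By \eqref{par}, $\dim\cV_j\leq2(k+1)J\leq N/2$. Denoting orthoprojectors by $P$, we put
$$
U_j=UP_{\cV_j},\qquad R_j=(I-\theta U_j)^{-1},\qquad x_j=R_jb,\qquad x_\infty=(I-\theta U)^{-1}b .
$$
Conditionally on $\cF_j$, the matrix $U_j$ is known, and the restriction of $U$ to $\cV_j^\perp$ is a uniformly distributed isometry onto $\cW_j^\perp$. This follows by induction on the calls, since fixing the image or the preimage of one vector leaves a uniform isometry uniform on the orthogonal complements.

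In particular, $U_j+\zeta(U-U_j)$ has the same conditional law for all $|\zeta|=1$. The matrix $(I-\theta U_j-\theta\zeta(U-U_j))^{-1}$ is holomorphic in $|\zeta|\leq1$. By the mean value property,
\begin{equation}\label{mart}
R_j=\bE\{(I-\theta U)^{-1}\,|\,\cF_j\}.
\end{equation}

\paragraph{3$^0$. An energy identity.} We have $R_jv-v=\theta U_jR_jv$ for every $v$. Taking squared norms gives
\begin{equation}\label{energy}
\kappa^{-1}\|R_jv\|^2+\theta^2\|P_{\cV_j^\perp}R_jv\|^2=2\re\langle v,R_jv\rangle-\|v\|^2 .
\end{equation}
The same identity holds with $R_j^*,\cW_j$ in place of $R_j,\cV_j$. By \eqref{mart} and \eqref{energy},
$$
h_j=2\re\langle b,x_j\rangle-1\qquad\text{and}\qquad h_j'=2N^{-1}\re\Tr R_j-1
$$
are nonnegative martingales starting at $1$. For $v\in\cW_j^\perp$ we have $\langle v,R_jv\rangle=\|v\|^2$, because $R_jv-v\in\cW_j$. We now apply \eqref{energy} to $b$ and to $v\in\cW_j^\perp$, and sum its adjoint version over an orthonormal basis. Since $\theta^2\geq1/2$, this yields
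\begin{equation}\label{four}
\|P_{\cV_j^\perp}x_j\|^2\leq2h_j,\quad\|R_jP_{\cW_j^\perp}\|\leq\sqrt\kappa,\quad\|\theta P_{\cV_j^\perp}R_jP_{\cW_j^\perp}\|\leq1,\quad\|R_jP_{\cW_j^\perp}\|_{\rm Fro}^2\leq2Nh_j' .
\end{equation}

\paragraph{4$^0$. One round makes bounded progress.} We claim that
\begin{equation}\label{oneround}
\bE\{\|x_{j+1}-x_j\|^2\,|\,\cF_j\}\leq C_3\qquad\text{whenever }\max[h_j,h_j']\leq100,
\end{equation}
where $C_3$ does not depend on $C_1,C_2$. Condition on $\cF_j$, and drop the index $j$ from $\cV,\cW,R$. Let $U':\cV^\perp\to\cW^\perp$ be the unknown part of $U$, and put
$$
a=P_{\cV^\perp}x_j,\qquad\Theta=\theta P_{\cV^\perp}RP_{\cW^\perp}.
$$
By \eqref{four}, $\|a\|^2\leq200$ and $\|\Theta\|\leq1$.

The argument $(x,y)$ of the exact call which opens the round is $\cF_j$-measurable. For a set $\mathcal I$ of $k$ blocks, let $\bC^{\mathcal I}$ be the corresponding coordinate subspace, and let
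$$
A_{\mathcal I}=P_{\cV^\perp}(\bC x+\bC^{\mathcal I}),\qquad B_{\mathcal I}=P_{\cW^\perp}H^*(\bC y+\bC^{\mathcal I}).
$$
These subspaces have dimension at most $kp+1$, and there are at most $m^{2k}$ pairs $(\mathcal I,\mathcal I')$. By (H3) and the union bound, for large $C_0$ the following holds with probability at least $1-N^{-2}$. For all $A=A_{\mathcal I}$ and $B=B_{\mathcal I'}$,
\begin{equation}\label{rip}
\|P_A\Theta U'P_A\|,\ \|P_BU'P_A\|,\ \|P_BU'\Theta U'P_A\|,\ \|P_BU'\Theta P_B\|\leq\delta,\qquad\|P_BU'a\|\leq\delta\|a\|,
\end{equation}
and
\begin{equation}\label{delay}
\|RU'P_A\|\leq C(1+\sqrt\kappa\,\delta).
\end{equation}
In \eqref{rip}, the means vanish because $U'$ and $\zeta U'$, $|\zeta|=1$, have the same law. For \eqref{delay} we use (H1) and a net: by \eqref{four}, for a unit $v\in\cV^\perp$ the function $\|RU'v\|$ is $\sqrt\kappa$-Lipschitz, and its mean square is at most $4h_j'$.

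Assume that this event occurs. From now on, let $A$ be the projection onto $\cV^\perp$ of the span of the vectors $x$ actually queried in the round. Let $B$ be the projection onto $\cW^\perp$ of the span of the corresponding vectors $H^*y$. Whatever adaptive choices were made, $A\subset A_{\mathcal I}$ and $B\subset B_{\mathcal I'}$ for some $\mathcal I,\mathcal I'$. So \eqref{rip} and \eqref{delay} hold for $A$ and $B$.

We have $U_{j+1}-U_j=P_{U'A+B}\,U'P_{\cV^\perp}$. Put $f=(U_{j+1}-U_j)x_{j+1}$. From $x_{j+1}=b+\theta U_jx_{j+1}+\theta f$ we get
$$
x_{j+1}-x_j=\theta Rf,\qquad f=P_{U'A+B}\,U'(a+\Theta f).
$$
Write $f=U'v+w$ with $v\in A$ and $w\in B$. The vector $U'(a+\Theta f)-f$ is orthogonal to $U'A$ and to $B$, that is,
$$
v=P_A(a+\Theta U'v+\Theta w-U'^*w),\qquad w=P_BU'(a+\Theta U'v+\Theta w-v).
$$
By \eqref{rip},
$$
\|v\|\leq\|a\|+\delta\|v\|+2\|w\|,\qquad\|w\|\leq\delta(\|a\|+2\|v\|+\|w\|).
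$$
Since $\delta\leq1/20$, it follows that $\|v\|\leq2\|a\|$ and $\|w\|\leq6\delta\|a\|$.

In case (i), we use \eqref{delay}, \eqref{four} and $\kappa\delta^2\leq1$ to get
$$
\|x_{j+1}-x_j\|\leq\|RU'v\|+\sqrt\kappa\|w\|\leq C .
$$
In case (ii), the component of $x_{j+1}-x_j$ in $\cW^\perp$ is $\theta f$, and $\|f\|\leq3\|a\|\leq C$. To bound the component in $\cW$, note that $\|(I-\theta U)^{-1}\|\leq2\kappa$, so that $x_\infty$ is a $4\kappa^2$-Lipschitz function of $U'$. By \eqref{mart}, (H1) and \eqref{par},
$$
\bE\{\|P_{\cW}(x_{j+1}-x_j)\|^2\,|\,\cF_j\}\leq\bE\{\|P_{\cW}(x_\infty-x_j)\|^2\,|\,\cF_j\}\leq C\kappa^4N^{-1}\dim\cW\leq C .
$$
In both cases we always have $\|x_{j+1}-x_j\|\leq4\kappa$, so the exceptional event contributes at most $16\kappa^2N^{-2}\leq1$. This proves \eqref{oneround}.

\paragraph{5$^0$. Conclusion.} Stop the martingale $x_j$ at the first $j$ with $\max[h_j,h_j']>100$. By the maximal inequality, such a $j$ exists with probability at most $0.02$. By \eqref{oneround} and orthogonality of the increments, the second moment of the stopped martingale is at most $1+C_3J$, which is at most $\kappa/400$ for large $C_1$. Hence
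$$
\Prob\{\|x_J\|^2>\kappa/4\}\leq0.03 .
$$

Next, let $h_\infty=2\re\langle b,x_\infty\rangle-1$. As in \eqref{energy}, $h_\infty=\|x_\infty\|^2/\kappa$. The variables $\langle b,U^ib\rangle$, $i\geq1$, are mutually orthogonal by phase invariance. By conjugation invariance we may average over $b$ on the unit sphere, and (H2) gives
$$
\bE|\langle b,U^ib\rangle|^2=\frac{\bE|\Tr U^i|^2+N}{N(N+1)}\leq\frac2N .
$$
Therefore $\bE(h_J-1)^2\leq\bE(h_\infty-1)^2\leq8\kappa/N$. By \eqref{par}, each of the events $h_J<1/2$ and $h_\infty>2$ has probability at most $0.01$. Altogether, with probability at least $0.94$, the scale factor $\bV=1$ is valid and
$$
\|x_\infty\|^2\leq2\kappa,\qquad\theta^2\|P_{\cV_J^\perp}x_J\|^2=h_J-\|x_J\|^2/\kappa\geq1/4 .
$$

Assume that this is the case. Then $\lambda x_\infty\in2^{-1/2}\cB\subset X$, so the saddle value is $0$. Let $r=b-(I-\theta U)\widehat x/\lambda$. Since $\widehat x\in\cV_J$, we have $R_Jr=x_J-\widehat x/\lambda$ and $P_{\cV_J^\perp}R_Jr=P_{\cV_J^\perp}x_J$. By \eqref{energy},
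$$
\tfrac14\leq\theta^2\|P_{\cV_J^\perp}R_Jr\|^2\leq2\|r\|\,\|R_Jr\|-\kappa^{-1}\|R_Jr\|^2\leq\kappa\|r\|^2 .
$$
Some block of $Hr$ has norm at least $\|r\|/\sqrt m$, whence
$$
\Gap(\widehat x,\widehat y)\geq\max_{y\in Y}\phi(\widehat x,y)\geq\frac{\gamma\lambda\|r\|}{\sqrt{2m}}\geq\frac{\gamma}{4\sqrt2\,m\kappa}.
$$
The right hand side is at least $c/(\kappa\sqrt{m\ln m})$ in case (i), and at least $c/(\kappa\sqrt k)$ in case (ii). Since $\kappa\leq C(T+1)$ and $(T+1)k\leq T+S+1$, these are the required values of $\epsilon_*$. Averaging over the seed of a randomized method and fixing a suitable $U$ completes the proof. \qed

\end{document}
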